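\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Magnetostatic equilibria with prescribed topology]{Smooth 2D magnetostatic equilibria with prescribed topology in curved channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the problem, going back to Kruskal--Kulsrud, Grad and Arnold, of finding a magnetostatic equilibrium with the same topology as a given magnetic field. In a periodic channel bounded by two arbitrary smooth graphs, we prove that every smooth field without null points can be carried by an area-preserving diffeomorphism onto exactly one smooth equilibrium. This equilibrium is the unique minimizer of the magnetic energy in its class, so the state of least energy has no current sheet, and it is nonlinearly stable. No smallness is assumed. We also obtain a unique smooth solution of Grad's equation for adiabatic equilibria in such channels. The proofs use the magnetic stream function as a coordinate.
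\end{abstract}

\maketitle

\section{Introduction and Main Results}

We consider magnetostatic equilibria in the periodic channel
\[
\Omega=\{(x,y):\ x\in\T,\ f_0(x)<y<f_1(x)\},\qquad \T=\R/\mathbb Z,
\]
whose walls $\Gamma_i=\{y=f_i(x)\}$ are the graphs of arbitrary smooth functions $f_0<f_1$. Up to a constant factor, a smooth divergence-free field that is tangent to the walls and has no zeros is of the form $B=(b_1,b_2)=(\psi_y,-\psi_x)$ with $\psi$ in
\[
\X=\{\psi\in C^\infty(\overline\Omega):\ \psi|_{\Gamma_0}=0,\ \psi|_{\Gamma_1}=1,\ \nabla\psi\neq0\text{ in }\overline\Omega\}.
\]
Its field lines are the closed curves $\{\psi=s\}$, $0\le s\le1$. We put
\[
A_\psi(s)=|\{\psi<s\}|,\qquad a_\psi(s)=A_\psi'(s)=\oint_{\{\psi=s\}}\frac{dl}{|\nabla\psi|}.
\]
A perfectly conducting incompressible fluid moves the field by area-preserving maps, and $A_\psi$ is the complete invariant of this action on $\X$. An equilibrium with prescribed topology is therefore a solution of
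\begin{equation}\label{PI}
\Delta\psi=F(\psi)\ \text{ in }\Omega,\qquad \psi\in\X,\qquad A_\psi=A,
\end{equation}
where $A$ is given and the current profile $F$ is \emph{unknown}. The derivation is recalled in Appendix \ref{AppA}.

We first recall what is known. The problem originates in the variational principle of Kruskal and Kulsrud \cite{KK}. In two dimensions it leads to the nonlocal ``generalized differential equations'' of Grad, Hu and Stevens \cite{GHS}. Arnold \cite{Ar,AK} posed the problem of minimizing the magnetic energy over all volume-preserving images of a given field, and Moffatt \cite{Mo} proposed to reach equilibria by viscous relaxation; see also \cite{BFV}. The central question is whether the resulting state is smooth. Parker \cite{Pa} argued that it generally contains current sheets, and in three dimensions there are rigorous obstructions to smooth relaxation \cite{EP}. In two dimensions the classical examples involve null points. For instance, in the model of Hahm and Kulsrud \cite{HK}, a small ripple of the walls produces a current sheet on the line where the field reverses; see \cite{DG} for a related rigorous result.

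The positive results are of two kinds. Variational and rearrangement methods apply to large data and give minimizers or solutions of limited regularity; see Mossino and Temam \cite{MT} and Laurence and Stredulinsky \cite{LS1,LS2,LS3}. Smooth solutions have been constructed perturbatively. The work closest to ours is that of Constantin, Drivas and Ginsberg \cite{CDG}, who deform a given nondegenerate equilibrium by area-preserving maps to fit a slightly perturbed domain. Choffrut and \v Sver\'ak \cite{CS} give a local theory for the related problem in which the distribution of $\Delta\psi$ is prescribed. In a flat channel, Hamel and Nadirashvili \cite{HN1} proved that equilibria without zeros are shear fields. As far as we know, it has remained open whether a field without null points has a smooth equilibrium in its class when the walls are far from flat.

Our first result answers this question for all the channels above. Set $L=\max_i\|f_i'\|_{L^\infty}$.

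\begin{thm}\label{T1}
Let $A\in C^\infty([0,1])$ satisfy $A(0)=0$, $A(1)=|\Omega|$ and $A'>0$. Then \eqref{PI} has exactly one solution $(\psi,F)\in\X\times C^\infty([0,1])$, and
\[
\psi_y>0,\qquad |\psi_x|\le L\psi_y\qquad\text{in }\overline\Omega .
\]
Consequently, for every $\psi_0\in\X$ there is an area-preserving diffeomorphism $\Phi$ of $\overline\Omega$, preserving each wall, such that $\psi_0\circ\Phi$ is an equilibrium. This equilibrium does not depend on the choice of $\Phi$.
\end{thm}

The field lines of $\psi_0$ may be arbitrarily folded. Since \eqref{PI} is also the steady Euler equation, the theorem classifies the smooth steady flows of unit flux in $\Omega$ without stagnation points: there is exactly one for each admissible period function $a_\psi$.

One may next ask whether this equilibrium is the state of least energy, or whether a singular competitor can do better. Let
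\[
E(\psi)=\frac12\int_\Omega|\nabla\psi|^2,\qquad
\Y=\{\psi\in H^1(\Omega):\ 0\le\psi\le1,\ \psi|_{\Gamma_i}=i\},
\]
and consider the incompressible MHD system without resistivity,
\begin{equation}\label{MHD}
\partial_tu+u\cdot\nabla u+\nabla\tilde P=\tilde B\cdot\nabla\tilde B+\varepsilon\Delta u,\qquad
\partial_t\tilde\psi+u\cdot\nabla\tilde\psi=0,\qquad \dv u=0.
\end{equation}
Here $\tilde B=(\tilde\psi_y,-\tilde\psi_x)$, and on the walls $u\cdot n=0$ if $\varepsilon=0$, while $u=0$ if $\varepsilon>0$. We write $\|\cdot\|$ for the norm of $L^2(\Omega)$.

\begin{thm}\label{T2}
Let $\psi$ be the solution in Theorem \ref{T1} and $B$ its field. There is a constant $C$ with the following properties.

\textup{(i)} If $\tilde\psi\in\Y$ and $|\{\tilde\psi<s\}|=A(s)$ for all $s\in[0,1]$, then
\[
\|\nabla(\tilde\psi-\psi)\|^2\le C\big(E(\tilde\psi)-E(\psi)\big).
\]
In particular $\psi$ is the unique minimizer, and every minimizing sequence converges to it in $H^1$.

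\textup{(ii)} For any $\varepsilon\ge0$, every smooth solution of \eqref{MHD} with $\tilde\psi(0)\in\Y$ satisfies, as long as it exists,
\[
\|u(t)\|^2+\|\tilde B(t)-B\|^2\le C\big(\|u(0)\|^2+\|\tilde B(0)-B\|^2\big).
\]
\end{thm}

In a compressible plasma the areas are no longer prescribed. Each flux tube keeps instead its mass, its entropy and its flux in the third direction. Given $m,q\in C^\infty([0,1])$ and $1<\gamma\le2$, set
\[
W(s,a)=\frac{m(s)^2}{(\gamma-1)a^{\gamma-1}}+\frac{q(s)^2}{2a},\qquad
\Pi(s,a)=-\partial_aW=\frac{m(s)^2}{a^\gamma}+\frac{q(s)^2}{2a^2}.
\]
Grad's equation for adiabatic equilibria \cite{GHS} then reads
\begin{equation}\label{PII}
\Delta\psi=F(\psi),\qquad \psi\in\X,\qquad F(s)=-\frac{d}{ds}\,\Pi\big(s,a_\psi(s)\big).
\end{equation}

\begin{thm}\label{T3}
Problem \eqref{PII} has exactly one solution. It satisfies $\psi_y>0$, and it is the unique minimizer in $\X$ of the Kruskal--Kulsrud energy
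\[
\mathcal W(\psi)=E(\psi)+\int_0^1W\big(s,a_\psi(s)\big)\,ds .
\]
\end{thm}

\begin{rem}
The case $m=0$ gives force-free fields with an arbitrary twist profile $q$. We make no claim about configurations with a magnetic axis or about overhanging walls. Nor do we prove that solutions of \eqref{MHD} converge as $t\to\infty$.
\end{rem}

Our starting point is the idea used by Liu, Wang, Xie and Yang \cite{LWXY}, following \cite{LXY}, for the MHD boundary layer equations: when $b_1>0$, take the magnetic stream function as the normal coordinate. They obtain in this way a symmetric system of Chaplygin gas type with density $1/b_1$. In the present problem the same transformation makes the energy convex and the topological constraint linear. For steady problems such coordinates are classical in water waves \cite{DJ} and in equilibrium codes \cite{HW}.

In \cite{LWXY} the lower bound for $b_1$ is assumed initially and propagated for a short time. Here it has to be proved, for large data and with no information on $F$, and this is the main new step. We differentiate the equation across the field lines and test it with the density $1/b_1$. The constraint removes the unknown current and leaves an $H^1$ bound for $\log b_1$. This bound is critical in two dimensions, and the equation for the slope of the field lines improves it to a pointwise one.

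Section \ref{S2} introduces the new coordinates and an energy identity. Section \ref{S3} contains the a priori estimates and the proofs of Theorems \ref{T1} and \ref{T3}. Theorem \ref{T2} is proved in Section \ref{S4}. Appendix \ref{AppA} derives the two problems, and Appendix \ref{AppB} proves an elliptic lemma.

\section{Reformulation of the problem}\label{S2}

By an \emph{equilibrium} we mean a function $\psi\in\X$ with $\Delta\psi=F(\psi)$ for some smooth $F$. If $G$ is a primitive of $F$, then
\begin{equation}\label{P}
B\cdot\nabla B=\nabla P,\qquad P=\tfrac12|\nabla\psi|^2-G(\psi).
\end{equation}
We first check that the change of coordinates is always available. The argument uses the angle of the field, as in \cite{HN1,HN2}.

\begin{lem}\label{Lmon}
For every equilibrium, $b:=\psi_y$ is positive in $\overline\Omega$, and the slope $w:=-\psi_x/\psi_y$ satisfies
\begin{equation}\label{weq}
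|w|\le L,\qquad \dv(b^2\nabla w)=0\ \text{ in }\Omega,\qquad w|_{\Gamma_i}=f_i'.
\end{equation}
\end{lem}

\begin{proof}
On both walls $\nabla\psi$ is normal and points upwards, so $b_1>0$ and $b_2/b_1=f_i'$ there. In particular $B$ has winding number zero along $\Gamma_0$. Hence $B=|B|(\cos\theta,\sin\theta)$ with $\theta\in C^\infty(\overline\Omega)$, and $\theta=\arctan f_i'+2\pi n_i$ on $\Gamma_i$ for integers $n_i$. We take $n_0=0$. From $\dv B=0$ and \eqref{P},
\begin{equation}\label{conj}
|B|^2\nabla\theta=b_1\nabla b_2-b_2\nabla b_1=(P_y,-P_x).
\end{equation}
Suppose that the interval $\theta(\overline\Omega)$ is not contained in the compact set $\theta(\partial\Omega)$. Then their difference contains an open interval, and by Sard's theorem it contains a regular value $c$. The set $\{\theta=c\}$ is a nonempty union of smooth closed curves in $\Omega$. By \eqref{conj}, the derivative of $P$ along such a curve never vanishes, which is impossible.

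Thus $\theta(\overline\Omega)=\theta(\partial\Omega)$. This set is connected, so $n_1=0$ and $|\theta|\le\arctan L$. Therefore $b>0$ and $|w|=|\tan\theta|\le L$. Finally, $b^2\nabla w$ equals the expression in \eqref{conj}, which is divergence free.
\end{proof}

For $\psi\in\X$ with $\psi_y>0$ we now introduce, as in \cite{LWXY}, the coordinates
\[
\xi=x,\qquad s=\psi(x,y).
\]
They map $\Omega$ onto $S=\T\times(0,1)$. Write the inverse map as $y=Y(\xi,s)$ and put $h=Y_s$. Then
\begin{equation}\label{chain}
h=\frac1b,\quad Y_\xi=w,\quad h_\xi=w_s,\quad \partial_\xi=\partial_x+w\partial_y,\quad\partial_s=h\partial_y,\quad dx\,dy=h\,d\xi\,ds .
\end{equation}
Conversely, each smooth $Y$ on $\overline S$ with $Y_s>0$ and $Y(\cdot,i)=f_i$ defines such a $\psi$. We use the same letter for a function in both systems of coordinates. The symbol $\nabla$ always means $(\partial_x,\partial_y)$, and $\av{g}=\int_\T g\,d\xi$.

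Since $\Delta\psi=b_y-(bw)_x$, the relations \eqref{chain} give
\begin{equation}\label{Yeq}
\Delta\psi=\mathcal E(Y):=\partial_sk-\partial_\xi\Big(\frac wh\Big),\qquad k:=\frac{|B|^2}2=\frac{1+w^2}{2h^2},
\end{equation}
and
\begin{equation}\label{Yen}
A_\psi=\av{Y-f_0},\qquad a_\psi=\av h,\qquad E(\psi)=\int_Se(Y_\xi,Y_s)\,d\xi\,ds,\qquad e(w,h)=\frac{1+w^2}{2h}.
\end{equation}
Note that $\mathcal E(Y)=-\partial_\xi(\partial_we)-\partial_s(\partial_he)$. The Hessian of $e$,
\begin{equation}\label{hess}
(c_{ij})=\begin{pmatrix}h^{-1}&-wh^{-2}\\-wh^{-2}&(1+w^2)h^{-3}\end{pmatrix},
\end{equation}
has determinant $h^{-4}$ and is positive definite.

\begin{rem}
For $w=0$, the function $e=1/(2h)$ is the internal energy of the Chaplygin gas in \cite{LWXY}. The additional term $w^2/(2h)$ accounts for the bending of the field lines.
\end{rem}

The next lemma extends this convexity to competitors that need not be monotone in $y$. It is a Weierstrass calibration built from the vertical translates of $\psi$; compare \cite{AAC}.

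\begin{lem}\label{Lcal}
Let $\psi$ be an equilibrium and $G'=F$. Set $H(\tilde\psi)=E(\tilde\psi)+\int_\Omega G(\tilde\psi)$. There is a constant $C$, depending on $\psi$, such that
\begin{equation}\label{cal}
C^{-1}\|\nabla(\tilde\psi-\psi)\|^2\le H(\tilde\psi)-H(\psi)\le C\|\nabla(\tilde\psi-\psi)\|^2\qquad\text{for all }\tilde\psi\in\Y .
\end{equation}
\end{lem}

\begin{proof}
Regard $\mathbf p=(-w/h,1/h)$ and $P=k-G$ as functions on $\overline S$. Then $\mathbf p(x,\psi)=\nabla\psi$, and \eqref{Yeq} says that $P_s=\partial_\xi(w/h)$. Let $\mathbf K(\xi,s)=\int_0^s\mathbf p(\xi,s')\,ds'$, so that $\partial_\xi K_1=P(\xi,0)-P(\xi,s)$. For $\tilde\psi\in\Y$,
\begin{align*}
\tfrac12|\nabla\tilde\psi|^2+G(\tilde\psi)-\tfrac12|\nabla\tilde\psi-\mathbf p(x,\tilde\psi)|^2
&=\mathbf p(x,\tilde\psi)\cdot\nabla\tilde\psi-P(x,\tilde\psi)\\
&=\dv\big[\mathbf K(x,\tilde\psi)\big]-P(x,0).
\end{align*}
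The integral of the last line depends only on the boundary values of $\tilde\psi$. Comparing with $\tilde\psi=\psi$, we obtain
\[
H(\tilde\psi)-H(\psi)=\tfrac12\|\mathbf r\|^2,\qquad \mathbf r:=\nabla\tilde\psi-\mathbf p(x,\tilde\psi).
\]
Since $\mathbf p$ is Lipschitz, $|\mathbf r-\nabla(\tilde\psi-\psi)|\le C|\tilde\psi-\psi|$. Poincar\'e's inequality now gives the upper bound in \eqref{cal}.

For the lower bound, let $\zeta=Y(x,\tilde\psi)-y=Y(x,\tilde\psi)-Y(x,\psi)$. This function vanishes on the walls, and $\nabla\zeta=h(x,\tilde\psi)\,\mathbf r$. Hence $\|\tilde\psi-\psi\|\le C\|\zeta\|\le C\|\mathbf r\|$, and so $\|\nabla(\tilde\psi-\psi)\|\le C\|\mathbf r\|$.
\end{proof}

If $\psi$ solves \eqref{PI} and $\tilde\psi\in\Y$ has the same distribution function, then $\int G(\tilde\psi)=\int G(\psi)$, and therefore
\begin{equation}\label{minI}
E(\tilde\psi)-E(\psi)=H(\tilde\psi)-H(\psi).
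\end{equation}
If $\psi$ solves \eqref{PII}, we take $G(s)=\partial_aW(s,a_\psi(s))$. As $W$ is convex in $a$, we have $W(s,a_{\tilde\psi})-W(s,a_\psi)\ge G\,(a_{\tilde\psi}-a_\psi)$ for $\tilde\psi\in\X$. Since $\int_0^1Ga_{\tilde\psi}\,ds=\int_\Omega G(\tilde\psi)$, this yields
\begin{equation}\label{minII}
\mathcal W(\tilde\psi)-\mathcal W(\psi)\ge H(\tilde\psi)-H(\psi).
\end{equation}
Thus, by \eqref{cal}, any solution of either problem is the strict minimizer of the corresponding energy.

\section{Existence of Solutions}\label{S3}

We use the method of continuity. For $\tau\in[0,1]$, replace $f_i$ by $\tau f_i+(1-\tau)\av{f_i}$ and $(m,q)$ by $(\tau m,\tau q)$, and keep $A$ fixed. We call the resulting versions of \eqref{PI} and \eqref{PII} Problems I and II, and usually suppress $\tau$ from the notation.

All these channels have the same area. They are images of $S$ under diffeomorphisms that are bounded in every $C^j$, together with their inverses, uniformly in $\tau$. Hence the Poincar\'e, trace, Sobolev and Schauder inequalities hold with uniform constants. The same is true of the Moser--Trudinger inequality \cite{Ms}, which we use in the form
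\begin{equation}\label{MT}
\int_\Omega e^{V-\overline V}\le C\exp\big(C\|\nabla V\|^2\big),\qquad V\in H^1(\Omega),
\end{equation}
where $\overline V$ is the mean of $V$ over $\Omega$. Throughout this section, constants depend only on the data and on the exponents indicated. They do not depend on $\tau$ or on the solution.

We need the following lemma, which is proved in Appendix \ref{AppB}.

\begin{lem}\label{Lell}
Let $v\in C^\infty(\overline\Omega)$ vanish on $\partial\Omega$, and suppose that
\[
|\Delta v|\le\beta\,(1+|\nabla v|^2)^{1/2},\qquad \|v\|_{L^\infty}+\|\beta\|\le K .
\]
Then $\|\nabla v\|_{L^p(\Omega)}\le C(p,K)$ for every $p<\infty$.
\end{lem}

The main result of this section is the following a priori estimate.

\begin{prop}\label{Pap}
Every solution of Problem I or II satisfies
\[
\psi_y\ge C^{-1}\ \text{ in }\overline\Omega,\qquad \|\psi\|_{C^j(\overline\Omega)}\le C_j\quad\text{for all }j .
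\]
\end{prop}

The proof occupies Subsections \ref{ss1}--\ref{ss3}. We write
\[
a=a_\psi=\av h,\qquad\varphi=\log b=-\log h .
\]
In Problem I the function $a=A'$ is part of the data. In Problem II it is unknown, and
\begin{equation}\label{FII}
F=\nu a'-\partial_s\Pi,\qquad \nu:=-\partial_a\Pi\ge0,
\end{equation}
where the partial derivatives of $\Pi$ are evaluated at $(s,a(s))$. From
\[
\nu=\gamma m^2a^{-\gamma-1}+q^2a^{-3},\qquad \partial_s\Pi=2mm'a^{-\gamma}+qq'a^{-2},\qquad 1<\gamma\le2,
\]
we get
\begin{equation}\label{Pi}
|\partial_s\Pi|^2\le C\nu\,(1+a^{-1}),\qquad|\partial_s\Pi|\le C(1+a^{-2}).
\end{equation}
By Jensen's inequality, in both problems
\begin{equation}\label{Jen}
\int_0^1a^{-p}\,ds\le\int_Sh^{-p}\,d\xi\,ds=\int_\Omega b^{p+1},\qquad p\ge1 .
\end{equation}

\subsection{$H^1$-estimate of $\log b$}\label{ss1}
Consider
\begin{equation}\label{Ytau}
Y^\tau(\xi,s)=f_0(\xi)+\big(f_1(\xi)-f_0(\xi)\big)\frac{A(s)}{|\Omega|},
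\end{equation}
where we set $A(s)=|\Omega|s$ in Problem II. It defines an element of $\X$ with area function $A$ and bounded energy. Using it as a competitor in \eqref{minI} or \eqref{minII}, and recalling that $W\ge0$, we obtain
\begin{equation}\label{en}
\|B\|\le C .
\end{equation}

Define
\begin{equation}\label{Theta}
\Theta(s):=\Big\langle h\,\partial_\xi\Big(\frac wh\Big)\Big\rangle=\av{w\varphi_\xi}=-\av{w_\xi\varphi}.
\end{equation}
On the walls $w_\xi=f_i''$, which has mean zero. The trace and Poincar\'e inequalities therefore give
\begin{equation}\label{Tb}
|\Theta(0)|+|\Theta(1)|\le C\|\varphi-\overline\varphi\|_{L^1(\partial\Omega)}\le C\|\nabla\varphi\| .
\end{equation}
We differentiate the first expression in \eqref{Theta}, integrate by parts in $\xi$, and use the equation $\partial_\xi(w/h)=k_s-F$. This gives
\[
\Theta'=\Big\langle h_sk_s-h_\xi\,\partial_s\Big(\frac wh\Big)\Big\rangle-Fa' .
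\]
Because $w_s=h_\xi$,
\[
h_sk_s-h_\xi\,\partial_s\Big(\frac wh\Big)
=-\frac{h_s^2}{h^3}-\frac1h\Big(h_\xi-\frac whh_s\Big)^2
=-\frac{h_y^2+h_x^2}h=-h|\nabla\varphi|^2 .
\]
We arrive at the basic identity
\begin{equation}\label{key}
\av{h|\nabla\varphi|^2}=-\Theta'-Fa' .
\end{equation}
The integral of its left side over $0<s<1$ is $\|\nabla\varphi\|^2$.

{\bf Problem I.} The equation also gives $\Theta+Fa=\av{hk_s}$. Inserting this into \eqref{key} eliminates $F$:
\[
\frac1a\av{h|\nabla\varphi|^2}=-\Big(\frac\Theta a\Big)'-\frac{a'}{a^2}\av{hk_s}.
\]
By \eqref{chain}, $hk_s=ww_s/h-(1+w^2)h_s/h^2=\varphi_y-w\varphi_x$. Hence
\[
\int_S|hk_s|\,d\xi\,ds=\int_\Omega b\,|\varphi_y-w\varphi_x|\le\|B\|\,\|\nabla\varphi\| .
\]
Integrating in $s$ and using \eqref{en} and \eqref{Tb}, we find $\|\nabla\varphi\|^2\le C\|\nabla\varphi\|$.

{\bf Problem II.} By \eqref{FII} and \eqref{Pi},
\[
-Fa'=-\nu(a')^2+a'\,\partial_s\Pi\le C(1+a^{-1}).
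\]
The integral of the right side is bounded, by \eqref{Jen} with $p=1$ and \eqref{en}. So \eqref{key} and \eqref{Tb} give $\|\nabla\varphi\|^2\le C+C\|\nabla\varphi\|$.

In both cases we have proved
\begin{equation}\label{H1}
\|\nabla\varphi\|\le C .
\end{equation}
Moreover $\int_\Omega e^\varphi=\int_\Omega\psi_y=1$. Jensen's inequality bounds $\overline\varphi$ from above, and \eqref{MT} bounds it from below. Applying \eqref{MT} to $\pm p\varphi$, we conclude that
\begin{equation}\label{bp}
\int_\Omega(b^p+h^p)\le C_p\qquad\text{for all }1\le p<\infty .
\end{equation}

\subsection{Estimate of the slope}\label{ss2}
By \eqref{weq}, $\Delta w=-2\nabla\varphi\cdot\nabla w$. The function
\[
v=w-f_0'-(f_1'-f_0')\frac{y-f_0}{f_1-f_0}
\]
vanishes on the walls, is bounded by $2L$, and satisfies
\[
|\Delta v|\le C(1+|\nabla\varphi|)(1+|\nabla v|^2)^{1/2}.
\]
Lemma \ref{Lell} and \eqref{H1} yield
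\begin{equation}\label{wp}
\|\nabla w\|_{L^p(\Omega)}\le C_p\qquad\text{for all }p<\infty .
\end{equation}

\subsection{Estimates of the current and of higher derivatives}\label{ss3}
Since $B=b\,(1,w)$, the equations $\dv B=0$ and $\Delta\psi=F(\psi)$ read
\begin{equation}\label{dc}
\varphi_x+w\varphi_y=-w_y,\qquad \varphi_y-w\varphi_x=w_x+hF .
\end{equation}
Thus $(1+w^2)\varphi_y=w_x-ww_y+hF$. As $a'=\av{h_s}=-\av{h^2\varphi_y}$, it follows that
\[
a'=-R-NF,\qquad R:=\Big\langle\frac{h^2(w_x-ww_y)}{1+w^2}\Big\rangle,\qquad N:=\Big\langle\frac{h^3}{1+w^2}\Big\rangle\ge\frac{a^3}{1+L^2}.
\]
Together with \eqref{FII}, this determines the current:
\begin{equation}\label{Fform}
F=-\frac{A''+R}{N}\quad\text{in Problem I},\qquad F=-\frac{\partial_s\Pi+\nu R}{1+\nu N}\quad\text{in Problem II}.
\end{equation}
In both cases $|F|\le C(1+a^{-3})(1+|R|)$, where \eqref{Pi} is used for Problem II. By \eqref{bp} and \eqref{wp},
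\[
\int_0^1|R|^p\,ds\le C_p\int_\Omega h^{2p-1}|\nabla w|^p\le C_p .
\]
With \eqref{Jen} and \eqref{bp}, we deduce that $\|F\|_{L^p(0,1)}\le C_p$ for all $p<\infty$. Therefore
\[
\int_\Omega|hF(\psi)|^p=\int_Sh^{p+1}|F|^p\,d\xi\,ds\le\Big(\int_\Omega h^{2p+1}\Big)^{1/2}\|F\|_{L^{2p}(0,1)}^p\le C_p .
\]
Now \eqref{dc} bounds $\nabla\varphi$ in $L^4(\Omega)$. By Morrey's inequality, $\varphi$ and $w$ are bounded in $C^{\alpha}(\overline\Omega)$ with $\alpha=1/2$. In particular,
\[
C^{-1}\le b\le C,\qquad\|\psi\|_{C^{1,\alpha}(\overline\Omega)}\le C .
\]

The higher bounds follow by induction, using the Schauder estimates in \cite[Chapters 6 and 8]{GT}. Suppose that $\psi$, and hence $Y$, is bounded in $C^{j+1,\alpha}$ for some $j\ge0$. The coefficient $b^2$ in \eqref{weq} is then bounded in $C^{j,\alpha}$, so $w$ is bounded in $C^{j+1,\alpha}$. By \eqref{Fform}, $F$ is bounded in $C^{j,\alpha}([0,1])$. The Dirichlet problem for $\Delta\psi=F(\psi)$ then bounds $\psi$ in $C^{j+2,\alpha}$. This completes the proof of Proposition \ref{Pap}.

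\begin{rem}\label{Rreg}
The equation in \eqref{weq} and the formulas \eqref{Fform} hold for every $C^{3}$ solution with $\psi_y>0$. The same induction therefore shows that such a solution is smooth.
\end{rem}

\subsection{The linearized problem}\label{ss4}
For Problem II, let $\mathcal U=H^5(S)\cap H_0^1(S)$ and $\mathcal V=H^3(S)$. For Problem I, let $\mathcal U$ and $\mathcal V$ be the subspaces of these consisting of functions $g$ with $\av g=0$ for all $s$. Write $Y=Y^\tau+\eta$, with $Y^\tau$ as in \eqref{Ytau} and $\eta\in\mathcal U$. By \eqref{Yeq} and \eqref{Yen}, the two problems become $\mathcal N(\tau,\eta)=0$, where
\[
\mathcal N(\tau,\eta)=
\begin{cases}
\mathcal E(Y)-\av{\mathcal E(Y)}&\text{in Problem I},\\[2pt]
\mathcal E(Y)+\dfrac{d}{ds}\Pi\big(s,\av{Y_s}\big)&\text{in Problem II}.
\end{cases}
\]
Since $H^4(S)$ is an algebra of continuous functions, $\mathcal N$ is a smooth map into $\mathcal V$ on the open subset of $[0,1]\times\mathcal U$ where $\min Y_s>0$.

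\begin{lem}\label{Llin}
If $Y$ is smooth and $Y_s>0$ on $\overline S$, then $D_\eta\mathcal N:\mathcal U\to\mathcal V$ is an isomorphism.
\end{lem}

\begin{proof}
With $c_{ij}$ as in \eqref{hess}, the equation $D_\eta\mathcal N\,\chi=g$ reads
\begin{equation}\label{lin}
-\partial_\xi\sigma_1-\partial_s\sigma_2=g,\qquad\sigma_1=c_{11}\chi_\xi+c_{12}\chi_s,\qquad\sigma_2=c_{12}\chi_\xi+c_{22}\chi_s+\lambda(s).
\end{equation}
Here $\lambda=-\av{c_{12}\chi_\xi+c_{22}\chi_s}$ in Problem I, and $\lambda=\nu\av{\chi_s}$ in Problem II.

In Problem II, the matrix $(c_{ij})$ is positive definite and $\nu\ge0$, so the associated bilinear form is coercive on $H_0^1(S)$. In Problem I it is coercive on $\{\chi\in H_0^1(S):\av\chi=0\}$, where $\lambda$ does not contribute. Test functions depending only on $s$ impose no further condition in that case, because $\av{\sigma_2}=\av g=0$. The Lax--Milgram theorem thus gives a unique weak solution for every $g\in\mathcal V$. It remains to show that $\chi\in H^5(S)$.

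For $0\le l\le4$, let $\mathcal H^l$ be the space of functions $z$ such that $\partial_\xi^j\partial_s^iz\in L^2(S)$ whenever $i\le l$ and $i+j\le4$. It is stable under averaging in $\xi$ and under multiplication by smooth functions. Translations in $\xi$ preserve the spaces in the weak formulation, so difference quotients give $\chi_\xi,\chi_s\in\mathcal H^0$.

Suppose that $\chi_\xi,\chi_s\in\mathcal H^l$ for some $l\le3$. Then $\chi_\xi\in\mathcal H^{l+1}$, since $\partial_s\chi_\xi=\partial_\xi\chi_s$, and $\sigma_2\in\mathcal H^{l+1}$ by \eqref{lin}. Hence
\[
\chi_s=\frac{\rho-\lambda}{c_{22}},\qquad\rho:=\sigma_2-c_{12}\chi_\xi\in\mathcal H^{l+1}.
\]
We average this identity in $\xi$, and use $\av{\chi_s}=0$ in Problem I and $\lambda=\nu\av{\chi_s}$ in Problem II. This gives, respectively,
\[
\lambda=\frac{\av{\rho/c_{22}}}{\av{1/c_{22}}},\qquad\lambda=\frac{\nu\av{\rho/c_{22}}}{1+\nu\av{1/c_{22}}}.
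\]
So $\lambda$, and with it $\chi_s$, belongs to $\mathcal H^{l+1}$. By induction $\chi_\xi,\chi_s\in\mathcal H^4=H^4(S)$.
\end{proof}

\subsection{Proof of Theorems \ref{T1} and \ref{T3}}
For either problem, let $\mathcal T$ be the set of $\tau\in[0,1]$ for which a smooth solution exists. At $\tau=0$ the walls are flat and $\eta=0$ is a solution, so $0\in\mathcal T$.

Let $\tau_0\in\mathcal T$. By Lemmas \ref{Lmon} and \ref{Llin} and the implicit function theorem, for $\tau$ near $\tau_0$ there is a solution $Y\in H^5(S)\subset C^3(\overline S)$ with $Y_s>0$. It is smooth by Remark \ref{Rreg}. Hence $\mathcal T$ is open in $[0,1]$.

By Proposition \ref{Pap}, the solutions $Y$ for $\tau\in\mathcal T$ are bounded in every $C^j(\overline S)$ and satisfy $Y_s\ge C^{-1}$. By the Arzel\`a--Ascoli theorem, $\mathcal T$ is closed. Therefore $1\in\mathcal T$, which proves existence.

By \eqref{cal}, \eqref{minI} and \eqref{minII}, every solution is the strict minimizer of the corresponding energy. This gives uniqueness in both theorems, and the minimality in Theorem \ref{T3}. The pointwise inequalities are those of Lemma \ref{Lmon}.

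Finally, given $\psi_0\in\X$, let $\psi$ solve \eqref{PI} with $A=A_{\psi_0}$. By Lemma \ref{Laa} below, $\psi=\psi_0\circ\Phi$ for an area-preserving diffeomorphism $\Phi$ that preserves each wall. Any equilibrium of this form has area function $A_{\psi_0}$, and so it coincides with $\psi$. \qed

\section{Minimality and stability}\label{S4}

\begin{proof}[Proof of Theorem \ref{T2}]
Part (i) follows from \eqref{minI} and \eqref{cal}.

For part (ii) we use the energy--Casimir method \cite{HMRW}. The flow of $u$ preserves area and each wall. Hence $\tilde\psi(t)$ stays in $\Y$, and $\int_\Omega G(\tilde\psi(t))$ is constant. The energy identity for \eqref{MHD} then gives
\[
\frac d{dt}\Big(\tfrac12\|u\|^2+H(\tilde\psi)-H(\psi)\Big)=-\varepsilon\|\nabla u\|^2\le0 .
\]
We conclude by applying the lower bound in \eqref{cal} at time $t$ and the upper bound at time $0$.
\end{proof}

\begin{rem}
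If $\partial_y\psi_0>0$, the equilibrium can be reached from $\psi_0$ by a smooth incompressible motion along which the magnetic energy never increases. Indeed, let $Y_0$ and $Y$ represent $\psi_0$ and $\psi$, and let $\psi_t$ correspond to $(1-t)Y_0+tY$ for $0\le t\le1$. By \eqref{Yen}, all the $\psi_t$ have the same area function, and $E(\psi_t)$ is convex in $t$. Its minimum is at $t=1$, so it is nonincreasing. The motion is $\Xi_{\psi_t}\circ\Xi_{\psi_0}^{-1}$, where $\Xi$ is defined in the proof of Lemma \ref{Laa} using the arc $\{x=0\}$.
\end{rem}

\appendix

\section{Derivation of the equilibrium problems}\label{AppA}

Let $\psi\in\X$. It has no interior extremum, so $0\le\psi\le1$. The flow of $\nabla\psi/|\nabla\psi|^2$ identifies $\overline\Omega$ with $\Gamma_0\times[0,1]$. Hence each level set of $\psi$ is a single closed curve. By the coarea formula, $a_\psi(s)$ is smooth and positive, and it is the period of the flow of $B$ on $\{\psi=s\}$.

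A state of rest for \eqref{MHD} satisfies $B\cdot\nabla B=\nabla P$. Since
\[
B\cdot\nabla B=\tfrac12\nabla|B|^2-\Delta\psi\,\nabla\psi,
\]
this holds exactly when $\Delta\psi$ is constant on each field line, that is, when $\Delta\psi=F(\psi)$. The transport equation in \eqref{MHD} preserves $A_\psi$. The following standard lemma shows that there is no other invariant, which leads to \eqref{PI}.

\begin{lem}\label{Laa}
If $\psi_0,\psi\in\X$ have the same area function, then $\psi=\psi_0\circ\Phi$ for an area-preserving diffeomorphism $\Phi$ of $\overline\Omega$ that preserves each wall.
\end{lem}

\begin{proof}
Choose a smooth arc $\ell$ with $\psi(\ell(s))=s$, and let $\phi_t$ be the flow of $B$. The map
\[
\Xi_\psi(\vartheta,s)=\phi_{a_\psi(s)\vartheta}(\ell(s))
\]
is a smooth bijection from $\overline S$ onto $\overline\Omega$, and $\psi(\Xi_\psi(\vartheta,s))=s$. Its Jacobian is
\[
a_\psi\det(B,\partial_s\Xi_\psi)=a_\psi\,\nabla\psi\cdot\partial_s\Xi_\psi=a_\psi(s).
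\]
Thus $\Phi=\Xi_{\psi_0}\circ\Xi_\psi^{-1}$ has the required properties.
\end{proof}

For the compressible problem, consider a field $\mathbf B=(\psi_y,-\psi_x,I(\psi))$ and a pressure $p(\psi)$ in $\Omega\times\R$. The force balance $(\operatorname{curl}\mathbf B)\times\mathbf B=\nabla p$ becomes
\[
\Delta\psi+\big(p+\tfrac12I^2\big)'(\psi)=0 .
\]
The tube between the levels $s$ and $s+ds$ has cross-section $a_\psi\,ds$. Conservation of its axial flux fixes $Ia_\psi=q(s)$. For an ideal gas whose entropy is constant on each flux surface, conservation of mass and entropy fixes $p\,a_\psi^\gamma=m(s)^2$. Hence $p+I^2/2=\Pi(s,a_\psi)$, which is \eqref{PII}. The functional $\mathcal W$ is the sum of the magnetic and internal energies.

\section{Proof of Lemma \ref{Lell}}\label{AppB}

We use a weighted form of Bernstein's classical identity for $\det\nabla^2v$ in the plane. First,
\[
\|\nabla v\|^2=-\int_\Omega v\,\Delta v\le K^2\big(|\Omega|+\|\nabla v\|^2\big)^{1/2},
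\]
so $\|\nabla v\|\le C$. Set $V=\log(1+|\nabla v|^2)$. Then $V\ge0$ and $\|V\|_{L^1}\le\|\nabla v\|^2\le C$. Since $|\nabla^2v|^2=(\Delta v)^2-2\det\nabla^2v$, we have
\begin{equation}\label{B1}
\frac14|\nabla V|^2\le\frac{|\nabla^2v|^2}{1+|\nabla v|^2}\le\beta^2-\frac{2\det\nabla^2v}{1+|\nabla v|^2}.
\end{equation}

The one-form
\[
\omega=\frac{\log(1+|z|^2)}{2|z|^2}\,(z_1\,dz_2-z_2\,dz_1)
\]
is smooth on $\R^2$, and $d\omega=(1+|z|^2)^{-1}dz_1\wedge dz_2$. We pull it back by the map $z=\nabla v$. On $\partial\Omega$ we have $z=(\partial_nv)\,n$, so $z_1\,dz_2-z_2\,dz_1=|z|^2\kappa\,dl$, where $\kappa$ is the signed curvature. Stokes' theorem gives
\[
\int_\Omega\frac{\det\nabla^2v}{1+|\nabla v|^2}=\frac12\int_{\partial\Omega}\kappa V\,dl .
\]
Integrating \eqref{B1} and using the trace inequality in $W^{1,1}(\Omega)$, we obtain
\[
\|\nabla V\|^2\le4K^2+C\big(\|V\|_{L^1}+\|\nabla V\|_{L^1}\big)\le C+C\|\nabla V\| .
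\]
Hence $\|\nabla V\|\le C$ and $0\le\overline V\le C$. Applying \eqref{MT} to $pV/2$ yields
\[
\int_\Omega(1+|\nabla v|^2)^{p/2}\le C(p,K),
\]
which proves the lemma. \qed

\end{document}
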